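\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{caps}{9pt}{9pt}{\itshape}{}{\scshape}{:}{.8em}{}
\newtheoremstyle{capsrm}{9pt}{9pt}{}{}{\scshape}{:}{.8em}{}
\theoremstyle{caps}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{capsrm}
\newtheorem{remark}{Remark}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\sc Step #1:}\ \ }
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
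\newcommand{\hJ}{\widehat J}
\newcommand{\bu}{\overline u}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Distributed optimal control of a nonstandard nonlocal\\[1mm]
phase field system with unbounded controls\\[1mm] of arbitrary sign}\\[4mm]
Claude. Autonomous unpublished manuscript\\[4mm]
{\small {\bf Key words:} Nonlocal phase field systems, singular potentials,
unbounded controls,\\ first- and second-order optimality conditions.\\[1mm]
{\bf AMS (MOS) Subject Classification:} 35K55, 49K20, 49J20.}
\end{center}

\begin{abstract}\noindent
Colli, Gilardi and Sprekels obtained optimal controls and first-order
conditions for a nonlocal phase segregation model in three dimensions, with
controls that are nonnegative, bounded, and confined to a ball of
$H^1(0,T;L^2(\Omega))$. We remove all three restrictions. In any dimension $N$,
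the control-to-state mapping is well defined and continuously Fr\'echet
differentiable on the whole of $L^r(Q)$ if $r\ge2$ and $r>N/2$; for $N\le3$
this includes $L^2(Q)$. The order parameter need not be separated from the
singularities of the potential. We deduce first-order conditions for every
convex control set, a minimum principle for nonconvex pointwise constraints,
and, for smoother data, a second-order characterization of quadratic growth.
Examples show that the differentiability theorem fails for $r\le N/2$, and that
the derivative need not be locally Lipschitz continuous.
\end{abstract}

\section{Introduction}

Fix a bounded smooth domain $\Omega\subset\mathbb R^N$, $N\ge1$, with outer
normal ${\bf n}$, a time $T>0$, and an exponent $r$ with
\begin{equation}\label{r}
 2\le r<\infty,\qquad r>N/2.
\end{equation}
Write $Q:=\Omega\times(0,T)$ and $\Sigma:=\partial\Omega\times(0,T)$. Our
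subject is the following problem.

\medskip\noindent
{\bf (CP)} Among all $u$ in a given set $\uad\subset L^r(Q)$, minimize
\begin{equation}\label{cost}
 J(u,\rho,\mu)=\frac{\beta_1}2\int_Q|\rho-\rho_Q|^2
 +\frac{\beta_2}2\int_Q|\mu-\mu_Q|^2+\frac{\beta_3}2\int_Q|u|^2,
\end{equation}
where $(\rho,\mu)$ solves
\begin{align}
 (1+2g(\rho))\,\mu_t+\mu\,g'(\rho)\,\rho_t-\Delta\mu&=u
   &&\text{a.e. in }Q,\label{ss1}\\
 \rho_t+B[\rho]+F'(\rho)&=\mu\,g'(\rho)&&\text{a.e. in }Q,\label{ss2}\\
 \dn\mu=0\ \text{ on }\Sigma,\qquad \rho(0)=\rho_0,\quad\mu(0)&=\mu_0
   &&\text{in }\Omega.\label{ss3}
\end{align}

The system is a nonlocal variant, introduced in \cite{CGS1}, of
Podio-Guidugli's model of phase segregation \cite{PG}. The unknowns are the
order parameter $\rho\in[0,1]$ and the chemical potential $\mu$. The standard
choices of the potential and the nonlocal operator are
\begin{equation}\label{examples}
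 F(y)=\hat c\,\bigl(y\log y+(1-y)\log(1-y)\bigr)+F_2(y),\qquad
 B[\rho](x,t)=\int_\Omega k(x-z)\rho(z,t)\,dz,
\end{equation}
with $\hat c>0$ and $F_2$ smooth on $[0,1]$.

Colli, Gilardi and Sprekels \cite{CGS2} proved the existence of optimal
controls and first-order necessary conditions for $N=3$ and
\begin{equation}\label{oldU}
 \uad=\{u:\ 0\le u\le u_{\max},\ \|u\|_{H^1(0,T;L^2(\Omega))}\le R\},
 \qquad u_{\max}\in L^\infty(Q).
\end{equation}
The same set is used in their work on the double obstacle potential
\cite{CGS3}; for the local model, see \cite{CGPS}. Each constraint in
\eqref{oldU} has a role in their argument. The sign of $u$ gives $\mu\ge0$,
which is combined with the concavity of $g$ to estimate $\nabla\rho$. The upper
bound makes $\mu$ bounded, so that $\rho$ is \emph{separated}: it takes its
values, almost everywhere, in a compact subset of $(0,1)$. The bound on $u_t$
supplies the regularity of $\mu_t$ used in the linearized and adjoint systems.
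We know of no treatment of {\bf (CP)} without these constraints.

We prove the following results.
\begin{itemize}
\item The state system is uniquely solvable for every $u\in L^r(Q)$, and the
solution is a $C^1$ function of $u$ (Theorems \ref{exist}, \ref{stab},
\ref{C1}). Neither signs of $u$ and $\mu_0$ nor the concavity of $g$ are needed.
In the case \eqref{examples}, any integrable kernel and any measurable
$\rho_0:\Omega\to[0,1]$ are allowed.
\item The first-order conditions hold for every convex $\uad$
(Corollary \ref{first}). For $N\le3$ and $\beta_3>0$, an optimal control exists
in every nonempty closed convex subset of $L^2(Q)$ (Theorem \ref{optimal}).
\item For box constraints, $\beta_3>0$ and smoother data, quadratic growth is
equivalent to the positivity of the second derivative on the critical cone
(Theorem \ref{second}).
\item In the differentiability theorem, the condition $r>N/2$ cannot be
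relaxed, and $C^1$ cannot be replaced by $C^{1,1}_{\rm loc}$
(Theorems \ref{sharp1}, \ref{sharp2}).
\end{itemize}

Two observations drive the proofs. First, $\int_0^Te^{-t}\mu^2\,dt$ is a
subsolution of an elliptic equation in which neither $F$ nor $B$ appears. This
bounds $\mu$ and $\rho_t$ in $L^2(0,T)$, uniformly in $x$. Second, when the
linearized system is solved by transposition, only a lower bound for $F''$ is
needed. Integration in time and duality are familiar tools for
reaction--diffusion systems with control of mass \cite{Pierre,FMT}, from which
we borrow them. Estimates in $L^1(0,T)$ at fixed $x$ for the equation of the
order parameter were used in \cite{CGKS} to prove continuous dependence. For
semilinear equations, the fact that optimal $L^2$ controls are more regular than
arbitrary ones is exploited in \cite{CW}.

Section 2 treats the state system and Section 3 its differentiability. The
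optimality conditions are derived in Section 4, and Section 5 contains the two
examples.

We write $H:=L^2(\Omega)$, $Q_t:=\Omega\times(0,t)$, $Q^t:=\Omega\times(t,T)$,
and $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. The space $L^s_xL^\sigma_t$
consists of the measurable functions on $Q$ for which
$\|v\|_{s,\sigma}:=\bigl\|\,x\mapsto\|v(x,\cdot)\|_{L^\sigma(0,T)}\bigr\|_s$ is
finite. For $2\le s<\infty$ we put
\begin{gather*}
 W_s:=\{w\in W^{2,s}(\Omega):\dn w=0\},\qquad
 \cW_s:=W^{1,s}(0,T;L^s(\Omega))\cap L^s(0,T;W_s),\\
 \cP_s:=\{p\in\cW_s:p(T)=0\},\qquad
 \cZ_s:=\{v\in L^s(Q):v_t\in L^s_xL^1_t\},
\end{gather*}
and $\cW_s(I)$ is the analogue of $\cW_s$ on an interval $I$. Note that
$\cW_s\subset\cZ_s\subset L^s_xL^\infty_t$. By \eqref{r} and the Aubin--Lions
lemma \cite{Simon}, the embeddings
\[
 \cW_r\subset X:=L^r(0,T;C(\overline\Omega)),\qquad
 \cP_2\subset L^2(Q),\qquad L^2(Q)\subset\cP_2'
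\]
are compact. Moreover, $X\subset L^\infty_xL^r_t$. Applying the inequality
\begin{equation}\label{agmon}
 \|w\|_{L^\infty(0,T)}^2\le c\,\|w\|_{L^2(0,T)}\|w\|_{H^1(0,T)}
\end{equation}
at fixed $x$, and then integrating over $\Omega$, we find for $w\in\cW_r$ that
\begin{equation}\label{2r}
 \|w\|_{L^{2r}(Q)}^{2r}\le c\,\|w\|_{\infty,2}^{r+1}\|w\|_{\cW_r}^{r-1},
 \qquad \|w(0)\|_{2r}\le c\,\|w\|_{\cW_r}.
\end{equation}
Finally, let $\{m,p\}:=m_tp-mp_t$. For $s\in\{2,r\}$, \eqref{r} and Sobolev's
inequality give $\|vw\|_s\le c\|v\|_r\|w\|_{W_s}$. As also
$W_r\subset L^\infty(\Omega)$, we have
\begin{equation}\label{bracket}
 \|\{m,p\}\|_{L^1(t,T;L^s(\Omega))}\le c\,\|m\|_{\cW_r}\|p\|_{\cW_s(t,T)}
 \qquad(0\le t<T,\ s\in\{2,r\}).
\end{equation}

\section{Assumptions and analysis of the state system}

Besides \eqref{r}, the following hypotheses are in force in Sections 2--4.

\medskip\noindent
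{\bf (A1)} $F\in C^2(0,1)$, $F''\ge-L$ for some $L\ge0$, $F'(0+)=-\infty$, and
$F'(1-)=+\infty$.

\smallskip\noindent
{\bf (A2)} $\rho_0:\Omega\to[0,1]$ is measurable and
$\int_{1/2}^{\rho_0}|F'(y)|^{2r-1}dy\in L^\infty(\Omega)$. Moreover,
$\mu_0=m_0(0)$ for some $m_0\in\cW_r$.

\smallskip\noindent
{\bf (A3)} $g\in C^2[0,1]$ and $0<a_*\le1+2g\le a^*$.

\smallskip\noindent
{\bf (A4)} $B:L^2(Q)\to L^2(Q)$ is of class $C^1$, with $\|DB[v]\|\le C_B$ for
all $v$. It is causal, that is, $B[v]|_{Q_t}$ depends only on $v|_{Q_t}$. If
$0\le v\le1$, then $|B[v]|\le C_B$ a.e.

\smallskip\noindent
{\bf (A5)} $\beta_1,\beta_2,\beta_3\ge0$, $\rho_Q,\mu_Q\in L^2(Q)$, and
$\emptyset\ne\uad\subset L^r(Q)$.

\begin{remark}
The condition on $\rho_0$ holds if $\rho_0$ is separated. For the potential in
\eqref{examples} it holds for all measurable $\rho_0:\Omega\to[0,1]$. The
condition on $\mu_0$ means $\mu_0\in H^1(\Omega)$ if $r=2$, and $\mu_0\in W_r$
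is always sufficient. The operator in \eqref{examples} satisfies (A4) if
$k\in L^1(\mathbb R^N)$. The assumptions of \cite{CGS2} imply (A1)--(A5) with
$N=3$, $r=2$.
\end{remark}

By a \emph{solution} to \eqref{ss1}--\eqref{ss3} we mean a pair
$(\rho,\mu)\in H^1(0,T;H)\times\cW_r$ that satisfies the system and $0<\rho<1$
a.e.\ in $Q$. We first consider the two equations separately.

\begin{lemma}\label{ode}
For $m\in X$, equation \eqref{ss2} with $\mu=m$ and $\rho(0)=\rho_0$ has a
unique solution $\rho=\cR(m)\in H^1(0,T;H)$ with $0<\rho<1$ a.e. The map
$\cR:X\to C([0,T];H)$ is continuous. For $s\in\{2,r,2r\}$ and a.e.\ $x$,
\begin{equation}\label{rhot}
 \|\rho_t(x,\cdot)\|_{L^s(0,T)}\le c\,\bigl(1+\|m(x,\cdot)\|_{L^s(0,T)}\bigr),
\end{equation}
with $c$ independent of $m$ and $x$. Furthermore:
\begin{itemize}
\item[\rm(i)] if $\rho(\tau)$ is separated and $m\in L^\infty(Q^\tau)$, then
$\rho$ is separated on $Q^\tau$;
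\item[\rm(ii)] if $m\in\cW_r$, then, for a.e.\ $x$, we have $0<\rho(x,t)<1$
for every $t\in(0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\gamma(y):=F'(y)+Ly$ is maximal monotone with domain $(0,1)$. It
has a zero $y_0$, and $\int_{y_0}^{\rho_0}\gamma$ is bounded by (A2). Hence, by
\cite[Thm.~3.6, Lemma~3.1]{Brezis}, the problem $w_t+\gamma(w)=f$,
$w(0)=\rho_0$, has a unique solution $w\in H^1(0,T;H)$ for each $f\in L^2(Q)$,
and $\|w_1(t)-w_2(t)\|_2\le\int_0^t\|f_1-f_2\|_2$. Take
$f_i=m_ig'(v_i)+Lv_i-B[v_i]$, with $v_i\in C([0,T];H)$ and $0\le v_i\le1$.
Causality gives $\|B[v_1]-B[v_2]\|_{L^2(Q_t)}\le C_B\|v_1-v_2\|_{L^2(Q_t)}$, so
\[
 \|w_1(t)-w_2(t)\|_2^2\le c\|m_1-m_2\|_X^2
 +c\,(1+\|m_2\|_X^2)\int_0^t\|v_1-v_2\|_2^2 .
\]
For fixed $m$, some iterate of $v\mapsto w$ is therefore a contraction. This
defines $\cR$, and its continuity follows from Gronwall's lemma.

Let now $f=mg'(\rho)+L\rho-B[\rho]$, and let $\gamma_j$ be the truncation of
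$\gamma$ at $\pm j$. At fixed $x$, multiply $\rho_t+\gamma(\rho)=f$ by
$|\gamma_j(\rho)|^{s-2}\gamma_j(\rho)$ and integrate in time. The primitive
$\int_{y_0}^y|\gamma_j|^{s-2}\gamma_j$ is nonnegative, and by (A2) it is
uniformly bounded at $y=\rho_0(x)$. Thus
$Y:=\|\gamma_j(\rho(x,\cdot))\|_{L^s(0,T)}$ satisfies
$Y^s\le c+\|f(x,\cdot)\|_{L^s(0,T)}Y^{s-1}$. Letting $j\to\infty$ gives
\eqref{rhot}.

Finally, suppose that $0<\rho(x,\tau)<1$ and $|m(x,\cdot)|\le M$ on $(\tau,T)$.
Choose $\delta>0$ such that $\delta\le\rho(x,\tau)\le1-\delta$ and such that
$-F'$ on $(0,\delta]$ and $F'$ on $[1-\delta,1)$ exceed $C_B+M\max|g'|$. Then
$(\rho-1+\delta)^+$ and $(\delta-\rho)^+$ are nonincreasing in $t\in[\tau,T]$,
and so they vanish. This proves (i). It also proves (ii), since for a.e.\ $x$
the function $m(x,\cdot)$ is bounded and $0<\rho(x,\tau)<1$ for a.e.\ $\tau$.
\end{proof}

\begin{lemma}\label{maxreg}
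Let $2\le s<\infty$, $a_*\le a\le a^*$, and
$\|a_t\|_{\infty,2}+\|b\|_{\infty,s}\le K$. For $f\in L^s(Q)$, the problem
\[
 a\,w_t+b\,w-\Delta w=f,\qquad w(0)=0,
\]
has a unique solution $w\in\cW_s$. For all $t\le T$ it satisfies
$\|w\|_{\cW_s(0,t)}\le c\|f\|_{L^s(Q_t)}$, where $c$ depends only on
$s,K,a_*,a^*,\Omega,T$.
\end{lemma}

\begin{proof}
We use Lamberton's theorem \cite{Lamberton} in the following form. Let $A$ be a
nonnegative self-adjoint operator in $L^2$ of a $\sigma$-finite measure space,
and let $e^{-tA}$ be contractive in all $L^\sigma$ norms,
$1\le\sigma\le\infty$. Then the solution to $w_t+Aw=f$, $w(0)=0$, satisfies
$\|w_t\|_{L^s(0,T;L^s)}\le C\|f\|_{L^s(0,T;L^s)}$. The constant can be chosen
independently of $A$: otherwise the theorem would fail for the direct sum of a
sequence of such operators.

Assume first that $b=0$ and $a=a(x)$. In $L^2(\Omega,a\,dx)$, the operator
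$A=-a^{-1}\Delta$ with domain $W_2$ is associated with the Dirichlet form
$\int_\Omega|\nabla w|^2$, so the theorem applies. It bounds $w_t$, and hence
$w$ and $\Delta w$, in $L^s(Q)$. Elliptic regularity gives the assertion.

In general, if $I=(t_0,t_0+\tau)$ and $w(t_0)=0$, then
\[
 \|(a-a(t_0))w_t+bw\|_{L^s(\Omega\times I)}
 \le K(\tau^{1/2}+\tau^{1-1/s})\|w_t\|_{L^s(\Omega\times I)}.
\]
By a Neumann series, the problem with zero initial value is thus uniquely
solvable, with a uniform bound, on all intervals up to a fixed length $\tau$. A
solution on $(0,t_0)$, $t_0\ge\tau$, is continued beyond $t_0$ by solving for
$w(t)-w(2t_0-t)$. Finitely many steps reach $T$. To get the estimate on $(0,t)$,
replace $f$ by $f1_{Q_t}$.
\end{proof}

\begin{theorem}\label{exist}
The state system has a solution for every $u\in L^r(Q)$. For each $R>0$ there
is $K_1$ such that all solutions with $\|u\|_{L^r(Q)}\le R$ satisfy
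\begin{equation}\label{bound}
 \|\mu\|_{\cW_r}+\|\rho_t\|_{\infty,r}\le K_1 .
\end{equation}
\end{theorem}

\begin{proof}
From now on, the constants $c$ may depend on the data and on $R$.

\step1 Let $(\rho,\mu)$ be a solution and $a:=1+2g(\rho)$. Multiplication of
\eqref{ss1} by $2\mu$ gives
\[
 (a\mu^2)_t-\Delta(\mu^2)+2|\nabla\mu|^2=2u\mu\qquad\text{a.e. in }Q.
\]
Put $Z(x):=\int_0^Te^{-t}\mu^2(x,t)\,dt$ and $U(x):=\|u(x,\cdot)\|_{L^2(0,T)}$.
Since $W_r$ is a Banach algebra and $\mu\in L^2(0,T;W_r)$, we have $Z\in W_r$.
We multiply the identity by $e^{-t}$ and integrate with respect to $t$ only.
After discarding two nonnegative terms on the left, we obtain
\[
 a_*Z-\Delta Z\le a^*\mu_0^2+2U Z^{1/2}\qquad\text{a.e. in }\Omega.
\]
The Neumann resolvent $(a_*-\Delta)^{-1}$ preserves order and maps
$L^r(\Omega)$ boundedly into $L^\infty(\Omega)$. Hence
$\|Z\|_\infty\le c\,(\|\mu_0\|_{2r}^2+\|U\|_r\|Z\|_\infty^{1/2})$, and therefore
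\begin{equation}\label{key}
 \|\mu\|_{\infty,2}\le c\,\bigl(\|\mu_0\|_{2r}+\|u\|_{L^r(Q)}\bigr).
\end{equation}
The right-hand side is finite by \eqref{2r}.

\step2 By \eqref{key} and \eqref{rhot}, $\|a_t\|_{\infty,2}\le c$. We apply
Lemma \ref{maxreg} with $b=0$ to $\mu-m_0$, and then use \eqref{rhot} with
$s=2r$, \eqref{2r} and \eqref{key}:
\[
 \|\mu\|_{\cW_r}\le c\,(1+\|\mu\rho_t\|_{L^r(Q)})
 \le c\,(1+\|\mu\|_{L^{2r}(Q)}^2)\le c\,(1+\|\mu\|_{\cW_r}^{1-1/r}).
\]
So $\mu$ is bounded in $\cW_r\subset L^\infty_xL^r_t$, and \eqref{rhot} with
$s=r$ completes the proof of \eqref{bound}.

\step3 For $m\in X$, let $\rho=\cR(m)$, $a=1+2g(\rho)$, $b=g'(\rho)\rho_t$. Let
$\Phi(m)\in\cW_r$ solve $a\mu_t+b\mu-\Delta\mu=u$, $\mu(0)=\mu_0$. Note that
$\|bm_0\|_{L^r(Q)}\le\|b\|_{\infty,r}\|m_0\|_{r,\infty}$. By \eqref{rhot} and
Lemma \ref{maxreg}, $\Phi$ is well defined and maps bounded subsets of $X$ into
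bounded subsets of $\cW_r$, which are relatively compact in $X$.

If $m_n\to m$ in $X$, then $a_n\to a$ strongly and $b_n\to b$ weakly in
$L^2(Q)$. Along a subsequence, $\Phi(m_n)$ converges weakly in $\cW_r$ and
strongly in $X$. The limit solves the linear problem defining $\Phi(m)$, so
$\Phi$ is continuous. Finally, if $m=\lambda\Phi(m)$ with $\lambda\in[0,1]$,
then $(\cR(m),m)$ solves the state system with data $\lambda u$ and
$\lambda\mu_0$. Steps 1 and 2 bound all such $m$ in $X$, and Schaefer's theorem
provides a fixed point of $\Phi$.
\end{proof}

Next, let $(\rho_i,\mu_i)$, $i=1,2$, be solutions for controls with
$\|u_i\|_{L^r(Q)}\le R$. We write
$\langle\phi\rangle:=\int_0^1\phi(\rho_2+\lambda(\rho_1-\rho_2))\,d\lambda$ and
\begin{gather*}
 a:=1+2g(\rho_1),\qquad b:=\partial_tg(\rho_1),\qquad\kappa:=g'(\rho_1),\\
 G:=\langle g'\rangle,\qquad d:=\langle F''\rangle-\mu_2\langle g''\rangle,
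 \qquad\Lambda:=\langle DB\rangle .
\end{gather*}
With these coefficients we form the linear system
\begin{align}
 &\int_Q\eta\,(-ap_t-bp-\Delta p)+\int_QG\xi\,\{\mu_2,p\}=\ell(p)
   \qquad\forall\,p\in\cP_2,\label{L1}\\
 &\xi_t+d\xi+\Lambda\xi=\kappa\eta+k\quad\text{a.e. in }Q,\qquad\xi(0)=0,
   \label{L2}
\end{align}
and its dual
\begin{align}
 &-ap_t-bp-\Delta p-\kappa q=f_2\quad\text{a.e. in }Q,\label{D1}\\
 &-q_t+dq+G\{\mu_2,p\}+\Lambda^*q=f_1\quad\text{a.e. in }Q,\qquad q(T)=0.
   \label{D2}
\end{align}
We set $\cY:=\cZ_2\times L^2(Q)$.

\begin{lemma}\label{linear}
{\rm(i)} Let $s=2$, or let $s=r$ and $\Lambda^*\in\cL(L^r(Q))$. For
$f_1\in L^s_xL^1_t$ and $f_2\in L^s(Q)$, the system \eqref{D1}--\eqref{D2} has
a unique solution $(p,q)\in\cP_s\times\cZ_s$.

{\rm(ii)} For $\ell\in\cP_2'$ and $k\in L^2(Q)$, the system
\eqref{L1}--\eqref{L2} has a unique solution $(\xi,\eta)\in\cY$.

{\rm(iii)} The solution operators in {\rm(ii)}, and in {\rm(i)} for $s=2$, are
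bounded by a constant $K_2$ that depends only on the data and on $R$. Moreover,
\begin{equation}\label{duality}
 \int_Q(f_1\xi+f_2\eta)=\ell(p)+\int_Qkq .
\end{equation}
\end{lemma}

\begin{proof}
We reduce both systems to one Volterra equation.

\step1 By Lemma \ref{ode}(ii), $d(x,\cdot)$ is continuous on $(0,T]$ for a.e.\
$x$. Since $d\ge-L-c|\mu_2|$, we have $\|d^-\|_{\infty,1}\le c$. Hence
$E(x,\tau,t):=\exp(-\int_\tau^td(x,\cdot))\le c$ for $0<\tau\le t\le T$. Define
\[
 \cE f(x,t):=\int_0^tE(x,\tau,t)f(x,\tau)\,d\tau,\qquad
 \cE^*f(x,\tau):=\int_\tau^TE(x,\tau,t)f(x,t)\,dt .
\]
The function $v=\cE f$ solves $v_t+dv=f$, $v(0)=0$, and
$|v(x,t)|\le c\int_0^t|f|$. Integrating $|v|_t+d^+|v|\le|f|+d^-|v|$ bounds
$\int_0^t|dv|$ as well, so that
\begin{equation}\label{E}
 |v(x,t)|+\int_0^t|v_t(x,\cdot)|\le c\int_0^t|f(x,\cdot)|.
\end{equation}
The same differential inequality gives uniqueness. Likewise, $\cE^*f$ is the
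unique solution to $-v_t+dv=f$, $v(T)=0$, and it obeys the backward version of
\eqref{E}. Thus $\cE$ and $\cE^*$ map $L^s_xL^1_t$ boundedly into $\cZ_s$. By
Fubini's theorem, $\int_Qw\,\cE f=\int_Qf\,\cE^*w$ for $f,w\in L^2_xL^1_t$.

\step2 By Lemma \ref{maxreg} with time reversed, $p\mapsto-ap_t-bp-\Delta p$
is an isomorphism from $\cP_s$ onto $L^s(Q)$. Its inverse $\Pi$ satisfies
$\|\Pi\phi\|_{\cW_s(t,T)}\le c\|\phi\|_{L^s(Q^t)}$. Put
\[
 \cK q:=-\cE^*\bigl(\Lambda^*q+G\{\mu_2,\Pi(\kappa q)\}\bigr),
 \qquad q\in L^s(Q).
\]
As $\Lambda$ is causal, $\Lambda^*q|_{Q^t}$ depends only on $q|_{Q^t}$. So
\eqref{bracket} gives $\|\cK q(t)\|_s^s\le c\int_t^T\|q\|_s^s$, whence
$\|\cK^n\|^s\le(cT)^n/n!$. Therefore $I-\cK$ is invertible in $L^s(Q)$, with a
uniformly bounded inverse if $s=2$. The dual system is equivalent to
\[
 (I-\cK)q=\cE^*(f_1-G\{\mu_2,\Pi f_2\}),\qquad p=\Pi(\kappa q+f_2).
\]
This proves (i) and the corresponding bound.

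\step3 Let $s=2$. For $f\in L^2(Q)$, put $\xi=\cE f$. Then \eqref{L1} holds
for exactly one $\eta\in L^2(Q)$, namely the one given by
\[
 \int_Q\eta\phi=\ell(\Pi\phi)-\int_QG\xi\,\{\mu_2,\Pi\phi\}
 \qquad\forall\,\phi\in L^2(Q),
\]
and $\|(\xi,\eta)\|_\cY\le c(\|\ell\|_{\cP_2'}+\|f\|_{L^2(Q)})$. The solutions
to \eqref{L1}--\eqref{L2} are the pairs of this form for which
$f=\kappa\eta+k-\Lambda\xi$. Taking $\phi=\kappa q$, we see that this condition
reads
\[
 \int_Qf\,(I-\cK)q=\ell(\Pi(\kappa q))+\int_Qkq\qquad\forall\,q\in L^2(Q).
\]
By Step 2, it determines a unique $f$, and
$\|f\|_{L^2(Q)}\le c(\|\ell\|_{\cP_2'}+\|k\|_{L^2(Q)})$.

Finally, insert \eqref{L2} and \eqref{D2} into $\int_Q(\xi q)_t=0$. This yields
$\int_Qf_1\xi=\int_Q(\kappa\eta+k)q+\int_QG\xi\{\mu_2,p\}$, and \eqref{duality}
follows from \eqref{L1} and \eqref{D1}.
\end{proof}

\begin{theorem}\label{stab}
The solution $\cS(u):=(\rho,\mu)$ to the state system is unique. If
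$\|u_i\|_{L^r(Q)}\le R$, then
\begin{equation}\label{lip}
 \|\cS(u_1)-\cS(u_2)\|_\cY\le K_2\,\|u_1-u_2\|_{\cP_2'} .
\end{equation}
In particular, $u_n\to u$ weakly in $L^r(Q)$ implies $\cS(u_n)\to\cS(u)$
strongly in $\cY$.
\end{theorem}

\begin{proof}
The differences $\xi=\rho_1-\rho_2$ and $\eta=\mu_1-\mu_2$ satisfy \eqref{L2}
with $k=0$, and
\begin{equation}\label{strong}
 a\eta_t+b\eta-\Delta\eta+2G\xi\,\partial_t\mu_2+\mu_2\,(G\xi)_t=h,
 \qquad\eta(0)=0,
\end{equation}
with $h=u_1-u_2$. Multiply by $p\in\cP_2$ and integrate by parts, using
$a_t=2b$. The result is \eqref{L1} with $\ell(p)=\int_Qhp$. Now apply Lemma
\ref{linear}, and recall that $L^2(Q)\subset\cP_2'$ compactly.
\end{proof}

\begin{theorem}\label{sep}
Let $\rho_0$ be separated, and let $u\in L^r(Q)\cap L^s(Q)$ for some
$s>(N+2)/2$. Then $\rho$ is separated.
\end{theorem}

\begin{proof}
We have $\cW_\sigma\subset L^\infty(Q)$ for $\sigma>(N+2)/2$
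\cite[Ch.~II, Lemma~3.3]{LSU}. By Lemma \ref{ode}(i), we may thus assume
$r\le(N+2)/2$. By \eqref{r}, we can then decrease $s$ so that
$(N+2)/2<s<r(N+2)/N$.

Since $|\rho(x,t)-\rho_0(x)|\le c\,t^{1/2}$, there is $\tau>0$ such that $\rho$
is separated on $\Omega\times[0,\tau]$ and $\mu(\tau)\in W_r$. The Neumann heat
flow $m(t)=e^{(t-\tau)\Delta}\mu(\tau)$ is bounded and satisfies
\[
 \|m_t(t)\|_s=\|\Delta m(t)\|_s
 \le c\,(t-\tau)^{-\frac N2(\frac1r-\frac1s)}\|\Delta\mu(\tau)\|_r .
\]
Hence $m\in\cW_s(\tau,T)$. Apply Theorem \ref{exist} on $(\tau,T)$, with the
exponent $s$, the initial data $(\rho(\tau),\mu(\tau))$, and the constant
operator $v\mapsto B[\rho]$. By uniqueness for the exponent $r$, the solution
obtained is $(\rho,\mu)$. So $\mu\in\cW_s(\tau,T)\subset L^\infty(Q^\tau)$, and
Lemma \ref{ode}(i) applies.
\end{proof}

\section{Fr\'echet differentiability of the control-to-state mapping}

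For $u_1,u_2\in L^r(Q)$ and $h\in L^2(Q)$, let $\cT(u_1,u_2)h$ be the solution
to \eqref{L1}--\eqref{L2} with $\ell(p)=\int_Qhp$ and $k=0$. For $u_1=u_2$,
this system is the weak form of the linearized state system.

\begin{theorem}\label{C1}
The mapping $\cS:L^r(Q)\to\cY$ is continuously Fr\'echet differentiable, and
$D\cS(u)=\cT(u,u)$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{stab} shows that $\cS(u+h)-\cS(u)=\cT(u+h,u)h$. It
therefore suffices to prove that $\cT:L^r(Q)^2\to\cL(L^2(Q),\cY)$ is
continuous. In doing so, we may pass to subsequences.

\step1 Let $u_n\to u$ in $L^r(Q)$, with states $(\rho_n,\mu_n)$ and
$(\rho,\mu)$. By \eqref{lip}, \eqref{bound} and \eqref{agmon}, we have
$\rho_n\to\rho$ in $\cZ_2$ and $\mu_n\to\mu$ in $L^2_xL^\infty_t$. Along a
subsequence, and for a.e.\ $x$,
\begin{equation}\label{pointwise}
 \rho_n(x,\cdot)\to\rho(x,\cdot)\ \text{ in }W^{1,1}(0,T),\qquad
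 \mu_n(x,\cdot)\to\mu(x,\cdot)\ \text{ in }C[0,T].
\end{equation}
By \eqref{rhot}, $\partial_t\rho_n(x,\cdot)$ is then bounded in $L^{2r}(0,T)$,
so it converges in $L^r(0,T)$. With $a_n=1+2g(\rho_n)$ and
$b_n=\partial_tg(\rho_n)$, it follows that
\[
 \eps_n(x):=\|(b_n-b)(x,\cdot)\|_{L^r(0,T)}\to0\quad\text{for a.e. }x,
 \qquad\|\eps_n\|_\infty\le c .
\]
The difference $w=\mu_n-\mu$ solves
\[
 a_nw_t+b_nw-\Delta w=u_n-u-(a_n-a)\mu_t-(b_n-b)\mu,\qquad w(0)=0.
\]
As $\mu\in L^r_xL^\infty_t$, the right-hand side tends to zero in $L^r(Q)$ by
dominated convergence. Lemma \ref{maxreg} gives $\mu_n\to\mu$ in $\cW_r$.

\step2 Let $(u_{1,n},u_{2,n})\to(u_1,u_2)$, and apply Step 1 to both
sequences. We mark the associated coefficients and operators with the index
$n$. By \eqref{pointwise} and Lemma \ref{ode}(ii), for a.e.\ $x$ we have
$d_n(x,\cdot)\to d(x,\cdot)$ uniformly on each interval $[\tau,T]$, $\tau>0$.
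Also, $\Lambda_n\to\Lambda$ in $\cL(L^2(Q))$.

Fix $h\in L^2(Q)$, and put $(\xi,\eta):=\cT(u_1,u_2)h$,
$f:=\kappa\eta-\Lambda\xi$, and $\xi_n:=\cE_nf$. By \eqref{E}, $\xi_n(x,\cdot)$
and $\xi(x,\cdot)$ are small in $W^{1,1}(0,\tau)$ for small $\tau$, uniformly
in $n$. On $[\tau,T]$, we apply \eqref{E} to
$\xi_n-\xi$, which solves $v_t+d_nv=(d-d_n)\xi$ with a small value at $\tau$.
Thus $\xi_n(x,\cdot)\to\xi(x,\cdot)$ in $W^{1,1}(0,T)$. Since \eqref{E} also
provides a majorant, $\xi_n\to\xi$ in $\cZ_2$.

The pair $(\xi_n,\eta)$ solves the $n$-th system \eqref{L1}--\eqref{L2} with
the data $h+\ell_n$ and $k_n$, where
$k_n=f+\Lambda_n\xi_n-\kappa_n\eta\to0$ in $L^2(Q)$ and
\[
 \ell_n(p)=\int_Q\eta\bigl((a-a_n)p_t+(b-b_n)p\bigr)
 +\int_Q\bigl(G_n\xi_n\{\mu_{2,n},p\}-G\xi\{\mu_2,p\}\bigr).
\]
By \eqref{bracket}, $\|\ell_n\|_{\cP_2'}$ is at most a constant times
\[
 \|(a_n-a)\eta\|_{L^2(Q)}+\|\eps_n\eta\|_{L^2(Q)}
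 +\|G_n\xi_n-G\xi\|_{2,\infty}+\|\xi\|_{2,\infty}\|\mu_{2,n}-\mu_2\|_{\cW_r}.
\]
This tends to zero by Step 1 and dominated convergence. Lemma \ref{linear} now
gives $\cT_nh-(\xi_n,\eta)\to0$, and hence $\cT_nh\to\cT h$, in $\cY$.

\step3 The operators $\cT_n$ and $\cT$ are uniformly bounded with respect to
the norm of $\cP_2'$, for which the unit ball of $L^2(Q)$ is precompact. So the
convergence is uniform on that ball.
\end{proof}

Higher derivatives exist where the state is separated. We assume:

\medskip\noindent
{\bf (A6)} $F\in C^3(0,1)$, $g\in C^3[0,1]$, $\rho_0$ is separated, and $B$ is
of class $C^2$ from $L^\infty(Q)$ into itself.

\medskip\noindent
Let $\cO$ be the set of all $u\in L^r(Q)$ for which $\rho$ is separated, and let
$\cV:=\{v\in L^\infty(Q):v_t\in L^\infty_xL^r_t\}$.

\begin{theorem}\label{C2}
Assume {\rm(A6)}. Then $\cO$ is open and dense in $L^r(Q)$, and
$\cS:\cO\to\cV\times\cW_r$ is of class $C^2$. For $u\in\cO$ and
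$(\xi,\eta)=D\cS(u)h$, the pair $D^2\cS(u)(h,h)$ solves
\eqref{L1}--\eqref{L2} with $u_1=u_2=u$ and
\begin{equation}\label{data2}
\begin{split}
 \ell(p)&=-\int_Q\bigl(g''(\rho)\xi^2\{\mu,p\}+2g'(\rho)\xi\{\eta,p\}\bigr),\\
 k&=(\mu g'''(\rho)-F'''(\rho))\xi^2+2g''(\rho)\xi\eta-D^2B[\rho](\xi,\xi).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Density follows from Theorem \ref{sep}. The pairs in $\cV\times\cW_r$ with
initial value $(\rho_0,\mu_0)$ and separated first component form an open
subset of a closed affine subspace. On this set,
\[
 \Psi(\rho,\mu):=\bigl((1+2g(\rho))\mu_t+\mu g'(\rho)\rho_t-\Delta\mu,\
 \rho_t+B[\rho]+F'(\rho)-\mu g'(\rho)\bigr)
\]
defines a $C^2$ map into $L^r(Q)\times L^\infty_xL^r_t$. Indeed, the
superposition operators are $C^2$ in $L^\infty(Q)$,
$\|\mu\rho_t\|_{L^r(Q)}\le\|\mu\|_{r,\infty}\|\rho_t\|_{\infty,r}$, and
$\cW_r\subset L^\infty_xL^r_t$.

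Let $u\in\cO$. The equation $D\Psi(\cS(u))(\xi,\eta)=(h,k)$ consists of
\eqref{strong} and \eqref{L2}, with $u_1=u_2=u$. Here $\Lambda$ is causal and
bounded in $L^\infty(Q)$, so
$\|\cE\Lambda\xi\|_{L^\infty(Q_t)}\le c\int_0^t\|\xi\|_{L^\infty(Q_\tau)}d\tau$.
Hence $I+\cE\Lambda$ is invertible in $L^\infty(Q)$. As
$d\in L^\infty_xL^r_t$, equation \eqref{L2} is equivalent to
$\xi=\mathcal M(\kappa\eta+k)$ with a bounded operator
$\mathcal M:L^\infty_xL^r_t\to\cV$. The map $\eta\mapsto\mathcal M(\kappa\eta)$
is compact from $\cW_r$ into $\cV$. After eliminating $\xi$, the operator in
\eqref{strong} is therefore a compact perturbation of the isomorphism in Lemma
\ref{maxreg}. It is injective by Lemma \ref{linear}(ii), and so it is bijective.
The inverse function theorem and the uniqueness of the state show that $\cO$ is
open and that $\cS=\Psi^{-1}(\cdot,0)$ is $C^2$ near $u$.

For $p\in\cP_2$, integration by parts in \eqref{ss1} gives
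\[
 \int_Q(\mu_t-\Delta\mu)p+\int_Qg(\rho)\{\mu,p\}
 =\int_Qup+\int_\Omega g(\rho_0)\mu_0\,p(0).
\]
Differentiating this identity and \eqref{ss2} twice with respect to $u$, we
obtain \eqref{data2}.
\end{proof}

\section{Existence and first- and second-order conditions of optimality}

Let $\hJ(u):=J(u,\cS(u))$. Local minimizers of $\hJ$ on $\uad$ are understood
with respect to the norm of $L^r(Q)$.

\begin{theorem}\label{optimal}
Let $\uad$ be closed and convex in $L^r(Q)$. Suppose that $\uad$ is bounded, or
that $r=2$ and $\beta_3>0$. Then {\bf (CP)} has a solution.
\end{theorem}

\begin{proof}
A minimizing sequence is bounded in $L^r(Q)$, so a subsequence converges weakly
to some $\bu\in\uad$. By Theorem \ref{stab}, the states converge strongly in
$L^2(Q)^2$. The weak lower semicontinuity of the norm shows that $\bu$ is
optimal.
\end{proof}

For $(\rho,\mu)=\cS(u)$, the adjoint system is that of \cite{CGS2}:
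\begin{align}
 &-(1+2g(\rho))p_t-g'(\rho)\rho_tp-\Delta p-g'(\rho)q=\beta_2(\mu-\mu_Q),
   \label{as1}\\
 &-q_t+(F''(\rho)-\mu g''(\rho))q+g'(\rho)(\mu_tp-\mu p_t)+DB[\rho]^*q
   =\beta_1(\rho-\rho_Q),\label{as2}\\
 &\dn p=0\ \text{ on }\Sigma,\qquad p(T)=q(T)=0.\label{as3}
\end{align}

\begin{theorem}\label{adjoint}
For every $u\in L^r(Q)$, the system \eqref{as1}--\eqref{as3} has a unique
solution $(p,q)\in\cW_2\times\cZ_2$. The functional $\hJ$ is of class $C^1$ on
$L^r(Q)$, and
\begin{equation}\label{grad}
 \hJ'(u)h=\int_Q(p+\beta_3u)\,h .
\end{equation}
\end{theorem}

\begin{proof}
The system is \eqref{D1}--\eqref{D2} with $u_1=u_2=u$,
$f_1=\beta_1(\rho-\rho_Q)$ and $f_2=\beta_2(\mu-\mu_Q)$, so Lemma \ref{linear}
applies. By Theorem \ref{C1}, $\hJ$ is $C^1$ with
$\hJ'(u)h=\int_Q(f_1\xi+f_2\eta+\beta_3uh)$, where $(\xi,\eta)=D\cS(u)h$. Now
use \eqref{duality}.
\end{proof}

Under the assumptions of \cite{CGS2}, uniqueness shows that $(p,q)$ is the more
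regular adjoint state constructed there.

We call $\uad$ \emph{decomposable} if $1_Av+1_{Q\setminus A}w\in\uad$ for all
$v,w\in\uad$ and all measurable $A\subset Q$. Every set defined by pointwise
constraints has this property. We call $\uad$ a \emph{box} if
$\uad=\{u\in L^r(Q):u_a\le u\le u_b\}$ with measurable, possibly infinite,
bounds. In that case we put $Pv:=\max\{u_a,\min\{u_b,v\}\}$.

\begin{corollary}\label{first}
Let $\bu$ be a local minimizer with adjoint state $(p,q)$.

{\rm(i)} If $\uad$ is convex, then
\begin{equation}\label{VI}
 \int_Q(p+\beta_3\bu)(v-\bu)\ge0\qquad\forall\,v\in\uad .
\end{equation}
If $\uad$ is a box and $\beta_3>0$, then \eqref{VI} implies
$\bu=P(-p/\beta_3)$ a.e.\ in $Q$.

{\rm(ii)} If $\uad$ is decomposable, then every $v\in\uad$ satisfies
\[
 p\,\bu+\tfrac{\beta_3}2\,\bu^2\le p\,v+\tfrac{\beta_3}2\,v^2
 \qquad\text{a.e. in }Q.
\]
\end{corollary}

\begin{proof}
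(i) The inequality follows from \eqref{grad}. For a box, put
$\varphi:=p+\beta_3\bu$ and take $v=P(\bu-\operatorname{sign}\varphi)$. Then
$\varphi(v-\bu)\le0$, so \eqref{VI} forces
\begin{equation}\label{active}
 \bu=u_a\ \text{ where }\varphi>0,\qquad \bu=u_b\ \text{ where }\varphi<0.
\end{equation}
For $\beta_3>0$, this is the projection formula.

(ii) We use diffuse perturbations, as in \cite{LY}. Let $h=v-\bu$ and
$0<\lambda<1$. Choose unions $A_j$ of thin time strips with
$1_{A_j}\to\lambda$ weakly star in $L^\infty(Q)$. The admissible controls
$u_j=\bu+1_{A_j}h$ converge weakly to $\bu+\lambda h$, and
$\|u_j-\bu\|^r_{L^r(Q)}\to\lambda\|h\|^r_{L^r(Q)}$. For small $\lambda$, Theorem
\ref{stab} therefore gives
\[
 0\le\lim_j\hJ(u_j)-\hJ(\bu)
 =\hJ(\bu+\lambda h)-\hJ(\bu)+\tfrac{\beta_3}2\lambda(1-\lambda)\|h\|_{L^2(Q)}^2 .
\]
Dividing by $\lambda$ and letting $\lambda\searrow0$, we get
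$\int_Q((p+\beta_3\bu)h+\frac{\beta_3}2h^2)\ge0$. Since $h$ may be replaced by
$1_Ah$, the integrand is nonnegative.
\end{proof}

\begin{remark}
Let $\beta_3>0$ and $\uad=\{0\le u\le u_{\max}\}$ with a constant $u_{\max}$.
By the projection formula and Lemma \ref{linear}(iii), all optimal controls lie
in one ball of $H^1(0,T;H)$. Hence, for large $R$, the norm constraint in
\eqref{oldU} does not change the set of optimal controls.
\end{remark}

For the second-order analysis we add one more hypothesis.

\medskip\noindent
{\bf (A7)} $\rho_Q,\mu_Q\in L^r(Q)$, and $v\mapsto DB[v]^*$ is of class $C^1$
from $L^\infty(Q)$ into $\cL(L^r(Q))$.

\medskip\noindent
The conditions on $B$ in (A6) and (A7) hold for \eqref{examples} with
$k\in L^1(\mathbb R^N)$. For a box, the critical cone at $\bu$ is
\[
 C_{\bu}:=\{h\in L^2(Q):\ h\ge0\text{ where }\bu=u_a,\ \
 h\le0\text{ where }\bu=u_b,\ \ (p+\beta_3\bu)h=0\}.
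\]

\begin{theorem}\label{second}
Assume {\rm(A6)}, {\rm(A7)} and $\beta_3>0$. Let $\uad$ be a box that contains
a bounded function, and let $\bu\in\uad$ satisfy \eqref{VI}. Then $\bu\in\cO$,
and $\hJ''(\bu)$ extends continuously to $L^2(Q)\times L^2(Q)$. Moreover:

{\rm(i)} If $\bu$ is a local minimizer, then $\hJ''(\bu)(h,h)\ge0$ for all
$h\in C_{\bu}$.

{\rm(ii)} We have $\hJ''(\bu)(h,h)>0$ for all $h\in C_{\bu}\setminus\{0\}$ if
and only if there are $\sigma,\eps>0$ with
\begin{equation}\label{growth}
 \hJ(v)\ge\hJ(\bu)+\frac\sigma2\|v-\bu\|_{L^2(Q)}^2
 \qquad\text{for all }v\in\uad\text{ with }\|v-\bu\|_{L^r(Q)}\le\eps .
\end{equation}
\end{theorem}

If $r=2$, or if $u_a,u_b\in L^r(Q)$, then the topologies of $L^r(Q)$ and
$L^2(Q)$ agree on $\uad$, so only one norm is involved. By \eqref{duality}, for
$h\in L^r(Q)$ and with the notation \eqref{data2},
\[
 \hJ''(\bu)(h,h)=\int_Q(\beta_1\xi^2+\beta_2\eta^2+\beta_3h^2+kq)+\ell(p).
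\]

\begin{proof}
We first establish a Taylor expansion with a remainder measured in $L^2(Q)$.

\step1 By (A7) and Lemma \ref{linear}(i), $p\in\cW_r\subset L^{2r}(Q)$. If
$u^0\in\uad$ is bounded, the projection formula gives
$|\bu|\le|u^0|+|p|/\beta_3$. So $\bu\in L^{2r}(Q)$. Since $2r>(N+2)/2$ by
\eqref{r}, Theorem \ref{sep} shows that $\bu\in\cO$.

\step2 By Theorem \ref{C2}, the coefficients $a,\kappa,G\in L^\infty(Q)$,
$b,d\in L^\infty_xL^r_t$, $\mu\in\cW_r$ and $\Lambda^*\in\cL(L^r(Q))$ of the
adjoint system are $C^1$ functions of $u\in\cO$. The left-hand sides of
\eqref{as1}--\eqref{as2} thus define a $C^1$ family of bounded operators
\[
 \cP_r\times\{q\in\cZ_r:q(T)=0\}\to L^r(Q)\times L^r_xL^1_t,
\]
and these are invertible by Lemma \ref{linear}(i). Hence $u\mapsto p$ is $C^1$
from $\cO$ into $\cW_r$. Its derivative $A(u)$ is a compact operator in
$L^r(Q)$, and
\[
 \hJ''(u)(h,\tilde h)=\int_Q(\beta_3h+A(u)h)\,\tilde h .
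\]
This form is symmetric, so $A(u)$ extends by duality to $L^{r/(r-1)}(Q)$ with
the same norm. The same holds for $A(u)-A(\bu)$. By the Riesz--Thorin theorem,
$A$ is continuous from $\cO$ into $\cL(L^2(Q))$. Moreover, $A(u)$ is compact in
$L^2(Q)$, since compactness at one finite endpoint passes to the intermediate
Lebesgue spaces \cite{Kras}. As $v\to\bu$ in $L^r(Q)$, we conclude that
\begin{equation}\label{taylor}
 \hJ(v)=\hJ(\bu)+\int_Q\varphi\,(v-\bu)+\tfrac12\hJ''(\bu)(v-\bu,v-\bu)
 +o\bigl(\|v-\bu\|_{L^2(Q)}^2\bigr),
\end{equation}
where $\varphi=p+\beta_3\bu$. The rest of the argument follows a standard
pattern; see \cite{CT}.

\step3 Suppose that \eqref{growth} holds with some $\sigma\ge0$. For bounded
$h\in C_{\bu}$, put $h_\lambda:=(P(\bu+\lambda h)-\bu)/\lambda$. Then
$|h_\lambda|\le|h|$, $\varphi h_\lambda=0$, and $h_\lambda\to h$ a.e.\ as
$\lambda\searrow0$. Inserting $v=\bu+\lambda h_\lambda$ into \eqref{taylor}, we
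get $\hJ''(\bu)(h,h)\ge\sigma\|h\|_{L^2(Q)}^2$. By truncation, this extends to
all of $C_{\bu}$. This proves (i) and the ``if'' part of (ii).

\step4 Suppose that \eqref{growth} fails for all $\sigma,\eps>0$. Then there
are $v_n\in\uad$ with $v_n\to\bu$ in $L^r(Q)$ and
$\hJ(v_n)<\hJ(\bu)+\lambda_n^2/n$, where $\lambda_n:=\|v_n-\bu\|_{L^2(Q)}>0$.
We may assume that $h_n:=(v_n-\bu)/\lambda_n\to h$ weakly in $L^2(Q)$. By
\eqref{taylor} and the compactness of $A(\bu)$,
\[
 \frac2{\lambda_n}\int_Q\varphi h_n+\beta_3+\int_Qh\,A(\bu)h\le o(1).
\]
The first term is nonnegative. Hence $\int_Q\varphi h=0$ and
$\beta_3+\int_Qh\,A(\bu)h\le0$; in particular, $h\ne0$. The sign conditions on
$h_n$ pass to the limit, so $\varphi h\ge0$ by \eqref{active}, and
$h\in C_{\bu}$. Since $\|h\|_{L^2(Q)}\le1$, we obtain $\hJ''(\bu)(h,h)\le0$.
This proves the ``only if'' part.
\end{proof}

\section{Sharpness of the differentiability theorem}

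In this section, $F(y)=y\log y+(1-y)\log(1-y)$ and $\mu_0=0$.

\begin{theorem}\label{sharp1}
Let $2\le s\le N/2$ and $\beta_1>0$. There are data satisfying
{\rm(A1)--(A5)} for every $r>N/2$ such that neither
$\cS:L^\infty(Q)\to L^2(Q)^2$ nor $\hJ:L^\infty(Q)\to\mathbb R$ has a locally
Lipschitz extension to $L^s(Q)$. In particular, neither has a $C^1$ extension.
If $s<N/2$, one can take for $B$ an affine integral operator with constant
kernel.
\end{theorem}

\begin{proof}
Let $g(y)=y(1-y)$. Choose a smooth nonconstant
$\rho_0:\overline\Omega\to[\frac14,\frac12]$ that equals $\frac12$ on a ball
$\omega\subset\Omega$, which we assume centered at the origin. Let
$m\in W^{2,s}(\Omega)$ be nonnegative, compactly supported in $\omega$, and
equal to $\log\log(1/|x|)$ near $0$; this is possible since $1<s\le N/2$. As $m$
is unbounded, there is a nonnegative $\psi\in H$ with $m\psi\notin H$. Put
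\[
 B[v](x,t):=-F'(\rho_0(x))-\arctan\Bigl(\psi(x)\int_{Q_t}(v-\rho_0)\Bigr).
\]
The map $\lambda\mapsto\psi/(1+\psi^2\lambda^2)$ is bounded and continuous from
$C[0,T]$ into $L^2(Q)$, by dominated convergence. Hence (A4) holds.

Let $m_n\in C_c^\infty(\omega)$ be nonnegative, with $m_n\to m$ in
$W^{2,s}(\Omega)$ and a.e. Put $a=1+2g(\rho_0)$ and $u_n=-am_n+t\Delta m_n$.
These controls are bounded, and they converge in $L^s(Q)$. Since
$g'(\rho_0)=0$ on $\omega$, we have $\cS(u_n)=(\rho_0,-tm_n)$.

Take $h=a$. In \eqref{L1}, both $b$ and the second integral vanish, so
$D\cS(u_n)h=(\xi_n,t)$, where
\[
 \partial_t\xi_n+F''(\rho_0)\xi_n
 =(1-2\rho_0)\,t+\psi\int_{Q_t}\xi_n+2t\,m_n\xi_n,\qquad\xi_n(0)=0 .
\]
Picard iteration shows that $\xi_n\ge0$. The function $F''(\rho_0)$ is bounded.
Using the three terms on the right one after the other, we therefore obtain
\[
 \xi_n\ge c\,(1-2\rho_0)\,t^2,\qquad \xi_n\ge c\,\psi\,t^4,\qquad
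 \xi_n\ge c\,m_n\psi\,t^6,
\]
with $c>0$ independent of $n$. By Fatou's lemma, $\|\xi_n\|_{L^2(Q)}\to\infty$.
The uniform boundedness principle gives a target $\rho_Q\in L^2(Q)$ for which
$\int_Q(\rho_0-\rho_Q)\xi_n$ is unbounded. The other terms of $\hJ'(u_n)h$ are
bounded. So the derivatives of $\cS$ and $\hJ$ in the fixed direction $h$ are
unbounded along a sequence that converges in $L^s(Q)$, which proves the first
assertion.

If $s<N/2$, omit the arctangent, and take $\psi=1$ and $m=|x|^{-\alpha}$ near
$0$, where $0<\alpha<N/s-2$. Repeating the last step gives
$\xi_n\ge c_j\,m_n^j\,t^{4+2j}$ for every $j$, and $m^j\notin H$ for large $j$.
\end{proof}

The second example uses data that satisfy (A1)--(A4) of \cite{CGS2}. It shows
that Theorem \ref{C1} does cover states that lose their separation, and that
Theorem \ref{C2} does not extend to them.

\begin{theorem}\label{sharp2}
Let $N=3$, $r=2$, $g(y)=y$, $B=0$ and $\rho_0=\frac12$. There is a control
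$u\notin\cO$, belonging to $L^s(Q)$ for all $s<5/2$, such that
$D\cS:L^2(Q)\to\cL(L^2(Q),L^2(Q)^2)$ is not Lipschitz continuous in any
neighborhood of $u$.
\end{theorem}

\begin{proof}
Assume $0\in\Omega$, and put $t_0=T/2$ and
$\delta_\eps:=(|x|^4+(t-t_0)^2+\eps^2)^{1/2}$ for $0\le\eps\le1/96$. Choose
$\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, equal to $1$ near $(0,t_0)$, and
supported in $\{\delta_0<1/96\}$. Define
\[
 \rho^\eps:=24\chi\delta_\eps+\tfrac12(1-\chi),\qquad
 \mu^\eps:=\rho^\eps_t+F'(\rho^\eps),\qquad
 u^\eps:=(1+2\rho^\eps)\mu^\eps_t+\mu^\eps\rho^\eps_t-\Delta\mu^\eps .
\]
Then $\min\{24\delta_\eps,\frac12\}\le\rho^\eps\le\frac12$, and $\mu^\eps$
vanishes outside the support of $\chi$. For $\eps>0$ we thus have
$u^\eps\in\cO$ and $\cS(u^\eps)=(\rho^\eps,\mu^\eps)$. By homogeneity,
$|\partial_t^j\partial_x^\alpha\delta_\eps|\le c\,\delta_\eps^{1-j-|\alpha|/2}$,
whence
\[
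 |\rho^\eps_t|\le c,\qquad|\mu^\eps|\le c\,(1+|\log\delta_\eps|),\qquad
 |\mu^\eps_t|+|\Delta\mu^\eps|+|u^\eps|\le c/\delta_\eps .
\]
Since $1/\delta_0\in L^s(Q)$ for $s<5/2$, we have $u^\eps\to u:=u^0$ in these
spaces. By Theorem \ref{stab}, the order parameter for $u$ is $\rho^0$, which
is not separated.

At $u^\eps$, we have $0\le d=F''(\rho^\eps)\le4+1/(24\delta_\eps)$. Moreover,
$\int_0^Tdt/\delta_\eps\le c+4\log(1/|x|)$ for $|x|\le1$. Hence
\[
 E\le1,\qquad E(x,\tau,t)\ge c\,|x|^{1/6}\quad\text{for }|x|\le1 .
\]
Put $\eta:=t$, $\xi:=\cE\eta$, and
$h^\eps:=1+2\rho^\eps+t\rho^\eps_t+2\mu^\eps_t\xi+\mu^\eps\xi_t$. By
\eqref{strong}, $D\cS(u^\eps)h^\eps=(\xi,\eta)$. As $|\xi|\le c$ and
$|\xi_t|\le c/\delta_\eps$, the family $h^\eps$ is bounded in $L^2(Q)$. By
\eqref{data2}, the pair
$(\zeta^\eps,\theta^\eps):=D^2\cS(u^\eps)(h^\eps,h^\eps)$ satisfies
\[
 \zeta^\eps-\cE\theta^\eps=\cE\bigl(-F'''(\rho^\eps)\,\xi^2\bigr),
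 \qquad\text{where }-F'''(\rho^\eps)\ge0 .
\]
Let $\eps^{1/2}\le|x|\le r_0$, with $r_0$ small and fixed. For
$|\tau-t_0|\le|x|^2$ we have $-F'''(\rho^\eps(x,\tau))\ge c|x|^{-4}$ and
$\xi(x,\tau)\ge c|x|^{1/6}$. For $t\ge3T/4$, it follows that
\[
 (\zeta^\eps-\cE\theta^\eps)(x,t)
 \ge c\,|x|^2\,|x|^{1/6}\,|x|^{-4}\,|x|^{1/3}=c\,|x|^{-3/2}.
\]
The function $|x|^{-3/2}$ is not square integrable near $0$. Therefore
$\|(\zeta^\eps,\theta^\eps)\|_{L^2(Q)^2}\to\infty$ as $\eps\searrow0$. This
would be impossible if $D\cS$ were Lipschitz continuous near $u$.
\end{proof}

\end{document}
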